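# Sharp bounds for the number of facets of a hyperbolic Coxeter polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Kapovich bounded the number of facets of an arithmetic Coxeter polyhedron $P\subset\mathbb H^n$ by $C(n,k)\operatorname{Vol}P$, where $k$ is the field of definition. We prove this inequality for all Coxeter polyhedra with the constant $2n(620+n/4)^{n/2}$. In dimensions $3,4,5,8,9$ we find the optimal constant and the unique extremal polyhedron. We also obtain a sharp, dimension-free lower bound for the inradius, and show that the minimal number of generators of a reflection lattice is comparable to its covolume.

## 1. Introduction

A *Coxeter polyhedron* is a finite-sided convex polyhedron $P\subset\mathbb H^n$ of finite volume whose dihedral angles are submultiples of $\pi$. Let $f(P)$ be its number of facets and $\Gamma_P$ its reflection group.

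**Previous results.** Belolipetsky and Kapovich [BK, Theorem 3.1] proved that $f(P)\le C(n,\deg k)\operatorname{Vol}P$ when $\Gamma_P$ is arithmetic over $k$. Their constant involves the Margulis constant, Dobrowolski's estimate and a bound on the orders of finite subgroups.

A linear bound without arithmeticity can be extracted from the literature. Samet's bound on conjugacy classes of isotropy groups [Sa, Theorem 1.3] controls the finite vertices, and the cusp estimate in [BK] controls the ideal ones. The resulting constant is not explicit. For $n=3$, Atkinson [At] gave explicit volume estimates in terms of finer combinatorial data. I know of no determination of the optimal constant in any dimension $n\ge3$.

**New results.** No arithmeticity is assumed below.

**Theorem A.** *Every Coxeter polyhedron $P\subset\mathbb H^n$, $n\ge2$, satisfies*
$$f(P)\le 2n\,(620+n/4)^{n/2}\operatorname{Vol}P .$$

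Let $X^{++}$ be the affine diagram $\tilde X$ with a new node joined to the extending node by an edge of label $3$. The volumes of all hyperbolic Coxeter simplices were computed in [JKRT]. For $3\le n\le9$ there is a unique one of least volume. We call it $\Delta_n$ and its volume $v_n$.

| $n$ | $\Delta_n$ | $v_n$ | $(n+1)/v_n\approx$ | $c_n$ |
|---|---|---|---|---|
| 3 | $[5,3,4]$ | $0.035885\ldots$ | $111.47$ | $110$ |
| 4 | $[5,3,3,3]$ | $\pi^2/10800$ | $5471.3$ | $4728$ |
| 5 | $F_4^{++}$ | $7\zeta(3)/46080$ | $32858$ | $29853$ |
| 6 | $B_5^{++}$ | $\pi^3/777600$ | $1.756\cdot10^5$ | $3.87\cdot10^6$ |
| 7 | $E_6^{++}$ | $1.892\ldots\cdot10^{-6}$ | $4.226\cdot10^6$ | $3.78\cdot10^7$ |
| 8 | $E_7^{++}$ | $\pi^4/4572288000$ | $4.225\cdot10^8$ | $3.64\cdot10^8$ |
| 9 | $E_8^{++}$ | $\zeta(5)/22295347200$ | $2.150\cdot10^{11}$ | $1.42\cdot10^{11}$ |

**Theorem B.** *Let $3\le n\le 9$. If a Coxeter polyhedron $P\subset\mathbb H^n$ is not a simplex, then $f(P)\le c_n\operatorname{Vol}P$. Consequently, for $n\in\{3,4,5,8,9\}$ every Coxeter polyhedron satisfies*
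$$f(P)\le\frac{n+1}{v_n}\operatorname{Vol}P,$$
*with equality if and only if $P$ is isometric to $\Delta_n$.*

In particular, in these five dimensions $\Delta_n$ has the least volume among all Coxeter polyhedra, compact or not. For cusped orbifolds of least volume, see [Hi].

For $n=6,7$ I do not obtain the optimal constant. There $c_n$ is valid for all $P$, and exceeds the optimum by a factor less than $23$ and $9$ respectively.

**Theorem C.** *Let $n\ge3$. Every facet of a Coxeter polyhedron $P\subset\mathbb H^n$ is tangent to a ball contained in $P$ of radius at least $\operatorname{arsinh}(1/\sqrt{2480})$. This is the inradius of $\Delta_9$. For every other $P$ the radius can be taken strictly larger.*

Let $d(\Gamma)$ be the minimal number of generators of $\Gamma$. Gelander [Ge] bounded $d(\Gamma)$ above by a multiple of the covolume. As noted in [BK], there is no reverse inequality for general lattices. For reflection lattices there is one.

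**Theorem D.** *For every Coxeter polyhedron $P\subset\mathbb H^n$, $n\ge2$,*
$$5^{-n^2}\operatorname{Vol}P\le f(P)\le(n+1)\,d(\Gamma_P).$$

The left inequality is stated, with an unspecified constant, in [BK, Theorem 3.5].

The stopping bound for Vinberg's algorithm in [BK, §4] is the product of $C(n,\deg k)$ and the covolume bound of [ABSW]. Theorems A and B replace the first factor by an explicit number independent of $k$.

## 2. Preliminaries

Let $V=\mathbb R^{n,1}$ and $N(y)=-(y,y)$, and let $\mathcal C$ be the closed future cone. A timelike $y\in\mathcal C$ represents the point $\hat y=y/\sqrt{N(y)}$ of $\mathbb H^n$. For timelike $z$ we have $(y,z)^2\ge N(y)N(z)$. On $\mathcal C$, inner products are nonpositive and $\sqrt N$ is superadditive.

Let $F_j$, $j\in S$, be the facets of $P$, with hyperplanes $H_j$ and outward unit normals $e_j$. Put
$$\xi_j(y)=-(y,e_j),\qquad a_{jk}=-(e_j,e_k)\quad(j\ne k).$$
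For $x\in P$ we have $\xi_j(x)=\sinh\operatorname{dist}(x,H_j)$. We identify $J\subset S$ with the corresponding set of normals and write $G_J$ for its Gram matrix. The following facts are standard [Vi].

* If $F_j,F_k$ are adjacent then $a_{jk}=\cos(\pi/m_{jk})$. Otherwise $a_{jk}\ge1$.
* The cone $C=\{y:\xi_j(y)\ge0\ \forall j\}$ lies in $\mathcal C$.
* A face of codimension $k$, other than an ideal vertex, lies in exactly $k$ facets, and their Gram matrix is positive definite.

We call $j,k$ *joined* if $a_{jk}>0$, in which case $a_{jk}\ge\frac12$. Connectedness refers to this relation. If $G_J$ is positive definite, then by Perron–Frobenius
$$G_J^{-1}=\sum_{r\ge0}(\mathrm{Id}-G_J)^r\ge \mathrm{Id}\quad\text{entrywise}.\tag{1}$$

Call $I\subset S$ *indefinite* if $G_I$ is not positive semidefinite, and *critical* if it is minimal with this property. A critical set is connected. It is also linearly independent, since a basis chosen from it is again indefinite. Its *dimension* is $m=|I|-1$.

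If $m=1$, then $I$ is a pair with $a_{jk}>1$. If $m\ge2$, then $I$ is the diagram of a finite-volume Coxeter simplex in $\mathbb H^m$, and $m\le9$ [Hu, §§6.8–6.9].

Suppose $m\ge2$, and define $\omega_j\in\operatorname{span}I$ by $\xi_l(\omega_j)=\delta_{jl}$ for $j,l\in I$. The $\omega_j$ generate the cone $K_I$ over this simplex. It contains the orthogonal projection of $C$, so $K_I\subset\mathcal C$. For $k\notin I$,
$$e_k=e_k'+e_k'',\qquad e_k'=\sum_{j\in I}a_{jk}\omega_j\in K_I,\qquad e_k''\perp I,\qquad |e_k''|^2=1+N(e_k')\ge1.\tag{2}$$
In particular, if $m=n$ then $I=S$ and $P$ is a simplex.

Put
$$\rho_I=\sum_{j\in I}\omega_j=\sum_{j\in I}\lambda_je_j,\qquad M_I=N(\rho_I)=\sum_{j\in I}\lambda_j.$$
The simplex has incenter $\hat\rho_I$ and inradius $\operatorname{arsinh}M_I^{-1/2}$ (compare [Ja]). We have $\lambda_j=-(\rho_I,\omega_j)>0$. The vector $\rho_I-\lambda_je_j$ lies in the span of $I\setminus\{j\}$, so its square $-M_I+2\lambda_j+\lambda_j^2$ is nonnegative. Hence
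$$\lambda_j\ge\sqrt{M_I+1}-1.\tag{3}$$

Call $z$ *balanced on $J$* if $z$ is timelike and $\xi_j(z)=1$ for all $j\in J$. In that case any timelike *test vector* $y=\sum_{j\in J}y_je_j$ gives
$$N(z)\le\Big(\sum y_j\Big)^2\Big/N(y).\tag{4}$$
If all $y_j\ge0$, increasing the $a_{jk}$ only improves this bound. If $z$ is balanced on a critical set $I$ with $m\ge2$, then
$$z=\rho_I+w,\qquad w\perp I,\qquad N(z)=M_I-|w|^2\le M_I.\tag{5}$$

## 3. Inradii of Coxeter simplices

**Lemma 1.** *Let $I$ be critical of dimension $m\ge2$. Then:*

| $m$ | $2,3$ | $4,5,6$ | $7$ | $8$ | $9$ |
|---|---|---|---|---|---|
| $M_I\le$ | $94$ | $361$ | $624$ | $1368$ | $2480$ |

*Moreover, $M_I=2480$ exactly for $E_8^{++}$. If $m\le6$, then $M_I\le269$ unless $I$ is $[5,3,3,3]$, $F_4^{++}$ or $B_5^{++}$.*

*Proof.* **Compact simplices.** We use Lannér's list [Hu, §6.9]. The cyclic diagrams have at most five nodes and a label at least $4$. For them, $y=\sum e_j$ in (4) gives $M_I\le25/(\sqrt2-1)<61$.

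Apart from $[5,3,3,3]$, every other diagram is one of the following or arises from one by increasing labels. Coefficients are listed along the diagram, with the two ends of a fork last.

| diagram | test vector | bound from (4) |
|---|---|---|
| $[7,3]$ | $(7,8,4)$ | $93$ |
| $[5,4]$ | $(3,4,3)$ | $42$ |
| $[3,5,3]$ | $(1,2,2,1)$ | $77$ |
| $[5,3,4]$ | $(3,4,3,2)$ | $76$ |
| $[5,3^{1,1}]$ | $(3,4,2,2)$ | $51$ |
| $[5,3,3,4]$ | $(3,4,3,3,2)$ | $119$ |
| $[5,3,3^{1,1}]$ | $(3,4,3,1,1)$ | $102$ |

For $[5,3,3,3]$, solving $G_I\lambda=-\mathbf 1$ gives
$$\lambda\approx(89.72,\,112.14,\,81.10,\,52.07,\,25.03),\qquad 360<M_I<360.1.\tag{6}$$

**Noncompact simplices.** Here $I$ contains a connected affine diagram $\tilde X$. Adding a node $t$ joined to $\tilde X$ produces an indefinite set. Thus $I=\tilde X\cup\{t\}$, and $X$ has rank $m-1$.

Let $\delta=\sum\delta_je_j$ be the null vector of $\tilde X$, normalized by $\min\delta_j=1$. Each $\delta_j$ is $1$ or at least $\sqrt2$. Since the $e_j$ are unit vectors, the sum $h=\sum\delta_j$ is as follows.

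| $X$ | $A_l$ | $B_l$ | $C_l$ | $D_l$ | $E_6,E_7,E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|
| $h$ | $l+1$ | $2l-2+\sqrt2$ | $2+(l-1)\sqrt2$ | $2l-2$ | $12,18,30$ | $6+3\sqrt2$ | $3+\sqrt3$ |

Put $\beta=2\xi_t(\delta)$ and $g=h/\beta$. Either $\beta=1$ and $I=X^{++}$, or $\beta\ge\sqrt2$. The test vector $\beta^{-1}(2+1/g)\delta+e_t$ has $N=1+1/g$ and coefficient sum $2g+2$. Therefore
$$M_I\le4g(g+1).\tag{7}$$

If $I=X^{++}$, then $\operatorname{span}I$ is the orthogonal sum of $\operatorname{span}(\delta,e_t)$ and $\operatorname{span}X$. The component of $\rho_I$ in the first summand is $(4h+2)\delta+2he_t$. Hence
$$M_I=4h(h+1)-R_X,\qquad R_X=\mathbf 1^{\mathsf T}G_X^{-1}\mathbf 1.$$

| $X$ | $G_2$ | $D_5$ | $B_5$ | $F_4$ | $E_8$ |
|---|---|---|---|---|---|
| $R_X$ | $8+4\sqrt3$ | $60$ | $65+20\sqrt2$ | $56+36\sqrt2$ | $1240$ |
| $M_{X^{++}}$ | $52+24\sqrt3$ | $228$ | $231+48\sqrt2$ | $184+120\sqrt2$ | $2480$ |

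These five values satisfy the lemma. In all other cases we have $g\le3.5$ for $m\le3$, and $g\le7.7$ for $m\le6$. For $m=7,8,9$ we have $g\le12,18,22$ respectively. Now apply (7). ∎

**Lemma 2.** *Let $z$ be balanced on a connected set $J$, and let $I\subsetneq J$ be critical of dimension $m$. Then $N(z)\le25$ if $m=1$, and $N(z)\le269$ if $m\le6$.*

*Proof.* Choose $k\in J\setminus I$ joined to $I$. If $I=\{p,q\}$, the test vector $2e_p+2e_q+e_k$ has $N\ge1$, so $N(z)\le25$.

By (5) and Lemma 1, only the three exceptional diagrams remain. Put $A=\xi_k(\rho_I)=\sum_ja_{jk}\lambda_j$. The equation $\xi_k(z)=1$ reads $(w,e_k'')=A-1$. By (2) and (5),
$$N(z)\le M_I-\frac{(A-1)^2}{1+N(e_k')}.\tag{8}$$

For $[5,3,3,3]$ we have $A\ge12.5$ by (6). Also $N(e_k')\le A^2/M_I$, because $A=-(\rho_I,e_k')$. The function $(A-1)^2/(1+A^2/360)$ is increasing for $A\geq1$, so
$$N(z)\le360.1-\frac{11.5^2}{1+12.5^2/360}<268.$$

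Now let $I$ be $F_4^{++}$ or $B_5^{++}$. If $k$ is joined to the affine subdiagram, the test vector $2\delta+e_t+e_k$ has $N\ge2$. This gives $N(z)\le2(h+1)^2<253$.

Otherwise $k$ is joined only to $t$. Then $e_k'=2a_{tk}\delta$ is null and $A\ge h$. By (8), $N(z)\le M_I-(h-1)^2$. This equals $141+90\sqrt2<269$ for $F_4^{++}$, and $180+34\sqrt2<229$ for $B_5^{++}$. ∎

## 4. Proofs of Theorems A and C

Assume $n\ge3$. Define
$$Q=\{z\in V:\xi_j(z)\ge1\ \forall j\in S\},\qquad Q_i=\{z\in Q:\xi_i(z)=1\}.$$
Every $z\in Q$ is interior to $C$, hence timelike. The ball with center $\hat z$ and radius $\operatorname{arsinh}N(z)^{-1/2}$ lies in $P$. It is tangent exactly to the facets in $J(z)=\{j:\xi_j(z)=1\}$. Small balls tangent to $F_i$ show that $Q_i\neq\emptyset$.

**Lemma 3.** *For each $i$ there is $z\in Q_i$ such that either*

1. *$J(z)$ is connected and spans $V$, or*
2. *$J(z)\setminus\{i\}$ is connected and spans $e_i^\perp$.*

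*Proof.* The polyhedron $Q_i$ contains no line, and its recession cone lies in $C$. By superadditivity of $\sqrt N$, the minimum of $N$ on $Q_i$ is attained at a vertex $z$. Then $J(z)$ spans $V$.

The components of $J(z)$ span mutually orthogonal subspaces. So one component $J'$ is indefinite, and $J''=J(z)\setminus J'$ spans a positive definite subspace. The set $J''$ is linearly independent. Otherwise Perron–Frobenius would give a nontrivial relation with nonnegative coefficients, contradicting $\xi_j(z)=1$.

It remains to show $J''\subset\{i\}$. Suppose $k\in J''\setminus\{i\}$, and put $u=-\sum_{j\in J''}(G_{J''}^{-1})_{kj}e_j$. Then $\xi_k(u)=1$, and $\xi_j(u)=0$ for all other $j\in J(z)$. Thus $z+tu\in Q_i$ for small $t>0$. By (1), $(z,u)>0$. So $N(z+tu)<N(z)$, a contradiction. ∎

*Proof of Theorem C.* Take $z$ as in Lemma 3. It is balanced on a connected indefinite set with at least three elements. Choose a critical subset $I$ of that set. By Lemma 2 if $|I|=2$, and by (5) and Lemma 1 otherwise,
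$$N(z)\le2480.\tag{9}$$

If equality holds, then $I=E_8^{++}$ and $z=\rho_I$. For $k\notin I$, (3) shows that $\xi_k(\rho_I)$ is either $0$ or greater than $1$. Hence $J(z)=I$, so $I$ spans $V$ and $P=\Delta_9$. The inradius of $\Delta_9$ is given by Lemma 1. ∎

To pass from balls to volume we use the orthoscheme argument of Rogers [Ro]. Put
$$\Phi_n(T)=n\,2^{1-n}\,(T+1)^{1/2}\,(T+n)^{(n-1)/2}.$$

**Lemma 4.** *If $z\in Q_i$, the pyramid with base $F_i$ and apex $\hat z$ has volume at least $1/\Phi_n(N(z))$.*

*Proof.* Write $N=N(z)$ and $d=n-1$. The ball touches $F_i$ at $p=(z+e_i)/\sqrt{N+1}$, and $\xi_j(p)\ge(N+1)^{-1/2}$ for $j\ne i$. We use the Klein model centered at $p$. There hyperbolic volume is at least Euclidean volume, and the pyramid has Euclidean height $(N+1)^{-1/2}$.

Let $E$ be a face of codimension $k$ in $F_i$, other than an ideal vertex. Let $J$ be the set of the $k+1$ facets of $P$ containing $E$, and put $\xi=(\xi_j(p))_{j\in J}$.

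The foot of the perpendicular from $p$ to the span of $E$ is represented by $p+\sum_{j\in J}x_je_j$, where $x=G_J^{-1}\xi\ge0$. Every $\xi_l$ with $l\notin J$ is positive there, so the foot lies in the relative interior of $E$. By (1),
$$\sinh^2\operatorname{dist}(p,E)=\xi^{\mathsf T}G_J^{-1}\xi\ge k/(N+1).$$
The squared Euclidean distance is $\tanh^2\operatorname{dist}(p,E)\ge k/(N+n)$. This last bound also holds for ideal vertices, which are at Euclidean distance $1$.

Dilate $F_i$ by the factor $\sqrt{N+n}$, obtaining a polytope $F$ that contains the unit ball $B^d$. The feet of the perpendiculars subdivide $F$ into orthoschemes, one for each flag. In suitable orthonormal coordinates each has the form
$$\{(b_1t_1,\dots,b_dt_d):1\ge t_1\ge\dots\ge t_d\ge0\},\qquad b_1^2+\dots+b_k^2\ge k\ \text{ for all }k.$$
Summation by parts gives $\sum b_k^2t_k^2\ge\sum t_k^2$. So the proportion of the orthoscheme lying in $B^d$ is at most its value for $b_1=\dots=b_d=1$, which is $\operatorname{vol}(B^d)/2^d$.

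Summing over the orthoschemes gives $\operatorname{vol}F\ge2^d$. Thus $F_i$ has Euclidean volume at least $2^d(N+n)^{-d/2}$, and the lemma follows. ∎

*Proof of Theorem A.* The convex cells $\{x\in P:\xi_i(x)\le\xi_j(x)\ \forall j\}$ have disjoint interiors. The $i$-th cell contains the pyramid of Lemma 4. By (9),
$$f(P)\le\Phi_n(2480)\operatorname{Vol}P\le2n(620+n/4)^{n/2}\operatorname{Vol}P.$$

For $n=2$, Gauss–Bonnet gives area at least $\pi/42$, $\pi/6$ and $(f-4)\pi/2$ when $f=3$, $f=4$ and $f\ge5$ respectively. Hence $f\le(126/\pi)\operatorname{Vol}P$, which is stronger than required. ∎

## 5. Proof of Theorem B

We need a weak form of Miyamoto's inequality [Mi], for which we include a proof.

**Lemma 5.** *Let $Y\subset\mathbb H^n$, $n\ge3$, be a convex region bounded by a locally finite family of pairwise disjoint hyperplanes. Let $W$ be a discrete group preserving $Y$, with $\operatorname{Vol}(\partial Y/W)<\infty$. Then*
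$$\operatorname{Vol}(Y/W)\ge\frac{n-2}{2(n-1)}\operatorname{Vol}(\partial Y/W).$$

*Proof.* Let $L$ be a boundary hyperplane with inward unit normal $\nu$. Let $e$ be the outward unit normal of another one, so that $c=(e,\nu)\ge1$. For $y\in L$ put $u_e(y)=-(y,e)/c>0$.

The *shadow* $\{u_e<1\}$ is a ball or horoball in $L$. It consists of the $y$ for which the ideal point $y+\nu$ lies beyond $e^\perp$. Hence distinct shadows are disjoint. Put $u=u_e$ on each shadow and $u=1$ elsewhere.

At the point represented by $y+\tau\nu$, the hyperbolic sines of the signed distances to $L$ and $e^\perp$ are proportional to $\tau$ and $c(u_e(y)-\tau)$. So for $0\le\tau<u(y)/2$ this point lies in $Y$, and $L$ is its unique nearest boundary hyperplane. These regions, over the various $L$, are therefore disjoint, and $W$ permutes them. The volume element is $(1-\tau^2)^{-(n+1)/2}d\tau\,dy\ge d\tau\,dy$. Thus
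$$\operatorname{Vol}(Y/W)\ge\tfrac12\int_{\partial Y/W}u.$$

At depth $s$ inside a shadow we have $u\ge e^{-s}$. The area of the level set at depth $s$, modulo the stabilizer of the shadow, is $e^{-(n-2)s}$ times a nonincreasing function of $s$. So the mean of $u$ on the quotient of the shadow is at least
$$\int_0^\infty e^{-(n-1)s}ds\Big/\int_0^\infty e^{-(n-2)s}ds=\frac{n-2}{n-1}.\qquad∎$$

Now let $3\le n\le9$, and suppose $P$ is not a simplex. Put
$$T=25,\ 94,\ 94,\ 269,\ 269,\ 269,\ 624\qquad\text{for } n=3,4,\dots,9.$$
Direct evaluation gives $\Phi_n(T)\le c_n$.

Call a critical set of dimension $n-1$ a *section*. There is no critical set of dimension $n$. So (5) and Lemmas 1 and 2, applied in dimensions $m\le n-2$, give the following.

$(*)$ *If $J$ is connected, $|J|\ge n$, and some $z$ with $N(z)>T$ is balanced on $J$, then every critical subset of $J$ is a section.*

### Cutting along sections

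Let $I$ be a section and $L=\mathbb H^n\cap\operatorname{span}I$. By (2), each $\xi_k$ with $k\notin I$ is nonnegative on $K_I$, and $H_k$ is either disjoint from $L$ or equal to it. Thus $P\cap L$ is the simplex defined by $K_I$.

If $L=H_b$ for some $b\in S$, we call $b$ the *base* of $I$. The facet $F_b$ is then a Coxeter $(n-1)$-simplex. Its neighbors are exactly the facets in $I$, and it is orthogonal to them. Every $k\notin I\cup\{b\}$ is joined to $I$, since $e_k\neq\pm e_b$.

If $I$ has no base, then $L$ cuts $P$ into two polyhedra $P^\pm$. The new dihedral angles are right angles, so both are Coxeter polyhedra. Neither is a simplex, because the diagram of a simplex is connected. Also $f(P)\le f(P^+)+f(P^-)$, so it suffices to treat $P^+$ and $P^-$.

By Theorem A the volumes of the pieces are bounded below, so repeated cutting terminates. **We may therefore assume that every section has a base.**

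### Case 1: some $z$ with $N(z)>T$ is balanced on a connected set $J$ spanning $V$

We first show that $P$ is a truncated simplex. By $(*)$, $J$ contains a section $I$. Choose $k\in J\setminus I$ joined to $I$. By (2), the connected set $B=I\cup\{k\}$ is a basis of $V$. Define $\eta_j$ by $\xi_l(\eta_j)=\delta_{jl}$ for $j,l\in B$. For each $j\in B$ there are three possibilities.

* *$B\setminus\{j\}$ is positive definite.* Then $\eta_j$ is timelike, and its $e_j$-coefficient in the basis $B$ is $N(\eta_j)>0$. Its other coefficients form the vector $N(\eta_j)G_{B\setminus\{j\}}^{-1}(a_{lj})_l$, which is nonnegative by (1).
* *$B\setminus\{j\}$ is positive semidefinite and singular.* Then $\eta_j$ is a positive multiple of the null vector of an affine component. Again its coefficients are nonnegative.
* *$B\setminus\{j\}$ is indefinite.* By $(*)$ it is a section, so it has a base $b_j$. Since $B$ is connected, $b_j\notin B$. Then $e_{b_j}=a_{jb_j}\eta_j$ is a positive multiple of $\eta_j$.

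Suppose $l\in S$ is neither in $B$ nor one of the $b_j$. In all three cases $(e_l,\eta_j)\le0$. But $e_l=\sum_{j\in B}a_{jl}\eta_j$, so $(e_l,e_l)\le0$, which is absurd.

Thus $S$ consists of $B$ and $s$ bases, where $1\le s\le n+1$. In particular,
$$f(P)=n+1+s\le(n+2)s.$$

Let $W$ be generated by the reflections in the facets of $B$. The bases meet only facets of $B$, and meet them orthogonally. So $Y=\bigcup_{w\in W}wP$ is a convex region with totally geodesic boundary. Lemma 5 gives
$$\operatorname{Vol}P\ge\frac{n-2}{2(n-1)}\sum_j\operatorname{Vol}F_{b_j}.\tag{10}$$
For $n\ge4$ this yields $f(P)/\operatorname{Vol}P\le3(n+2)/v_{n-1}$, which is less than $c_n$. The closest case is $n=5$, where $21/v_4<23000$.

Let $n=3$. If every base has area at least $\pi/15$, then (10) gives $f(P)/\operatorname{Vol}P\le300/\pi<110$.

Otherwise some base $F_b$ is a triangle $(2,p,q)$ with $(p,q)=(3,7),(3,8),(3,9)$ or $(4,5)$. Inverting the Gram matrix of its section gives
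$$\min_jN(\omega_j)=\frac{\sin^2(\pi/q)}{\cos^2(\pi/p)+\cos^2(\pi/q)-1}.$$
Define $\ell>0$ by setting this equal to $4\sinh^2\ell$. By (2), every other facet $k$ not adjacent to $F_b$ satisfies
$$\sinh^2\operatorname{dist}(H_k,H_b)=N(e_k')\ge\sinh^2\ell.$$
So $P$ contains the collar of width $\ell$ over $F_b$, of volume $\frac12(\ell+\sinh\ell\cosh\ell)\operatorname{Area}F_b$. In the four cases this exceeds $0.0728$, $0.082$, $0.084$ and $0.127$. Hence $f(P)/\operatorname{Vol}P\le8/0.0728<110$.

### Case 2: there are no such $z$ and $J$

Call the base $b$ of a section $I$ *heavy* if $M_I>T+1$, and in that case put $\kappa_b=\sqrt{M_I-T}>1$. For all other facets put $\kappa_j=1$. The convex cells
$$P_i=\{x\in P:\xi_i(x)/\kappa_i\le\xi_j(x)/\kappa_j\ \ \forall j\}$$
have disjoint interiors, and $F_i\subset P_i$. It suffices to prove that $\operatorname{Vol}P_i\ge1/\Phi_n(T)$ for every $i$.

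We first observe that
$$z\in Q,\quad N(z)\le T\quad\Longrightarrow\quad\xi_j(z)\ge\kappa_j\ \text{ for all }j.\tag{11}$$
Indeed, let $b$ be the heavy base of $I$, and write $z=z'-\xi_b(z)e_b$. Then $z'\in\rho_I+K_I$, so $N(z')\ge M_I$. Therefore $\xi_b(z)^2=N(z')-N(z)\ge M_I-T$.

**Facets that are not heavy.** Let $i$ be such a facet, and take $z\in Q_i$ as in Lemma 3. Suppose $N(z)>T$. The first alternative of that lemma is excluded in Case 2. In the second, $(*)$ shows that $J(z)\setminus\{i\}$ contains a section $I$, whose base is $i$. Then $z=\rho_I-e_i$, so $M_I=N(z)+1>T+1$. This makes $i$ heavy, a contradiction.

Hence $N(z)\le T$. By (11), $\hat z\in P_i$, and Lemma 4 gives $\operatorname{Vol}P_i\ge1/\Phi_n(T)$.

**Heavy facets.** Let $b$ be the heavy base of $I$. Put $M=M_I$, $\kappa=\kappa_b$ and $z_t=\rho_I-te_b$, so that $N(z_t)=M-t^2$.

Every $k\notin I\cup\{b\}$ is joined to $I$, so $\xi_k(z_0)>1$ by (3). If $\xi_k(z_\kappa)<1$, then some $z_t$ with $0<t<\kappa$ is balanced on the connected spanning set $I\cup\{k\}$. Since $N(z_t)>T$, this is excluded in Case 2. Thus $z_\kappa\in Q$. We have $N(z_\kappa)=T$ and $\xi_b(z_\kappa)=\kappa$, so $\hat z_\kappa\in P_b$ by (11).

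Use the Klein model centered at $\hat\rho_I$, and put $m=n-1$. The pyramid over $F_b$ with apex $\hat z_\kappa$ has Euclidean height $\kappa/\sqrt M=\sqrt{1-T/M}$. Its base is a Euclidean $m$-simplex of inradius $(M+1)^{-1/2}$.

Among Euclidean $m$-simplices of inradius $1$, the regular one has the least volume, namely
$$\sigma_m=m^{m/2}(m+1)^{(m+1)/2}/m!\ \ge\ 2^m.$$
Consequently
$$\Phi_n(T)\operatorname{Vol}P_b\ \ge\ \varphi(M):=\frac{\sigma_m}{2^m}\sqrt{(T+1)\Big(1-\frac TM\Big)}\,\Big(\frac{T+n}{M+1}\Big)^{m/2}.$$

For $M>T$, the sign of $\varphi'(M)$ is that of the decreasing function $\frac{T(M+1)}{M(M-T)}-m$. So it suffices to check $\varphi\ge1$ at $M=T+1$, where it is clear, and at the upper bound for $M$ from Lemma 1. For $n=4$ that bound is $94$, and there are no heavy facets. The other values are as follows.

| $n$ | 3 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $M$ | 94 | 361 | 361 | 361 | 624 | 1368 |
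| $\varphi(M)>$ | 1.6 | 1.4 | 13 | 15 | 4 | 6 |

This completes Case 2 and proves $f(P)\le c_n\operatorname{Vol}P$.

Finally, a simplex satisfies $f(P)/\operatorname{Vol}P\le(n+1)/v_n$, with equality only for $\Delta_n$. Since $c_n<(n+1)/v_n$ for $n=3,4,5,8,9$, Theorem B follows. ∎

## 6. Proof of Theorem D

**The right inequality.** We count cocycles with values in $V$; for $n=3$, compare [Ka]. For $t\in\mathbb R^S$ define affine involutions
$$r_j^t(v)=v-2\big((v,e_j)-t_j\big)e_j.$$
If $F_j$ and $F_k$ are adjacent, then $e_j,e_k$ are independent, so $r_j^t$ and $r_k^t$ have a common fixed point. Hence $(r_j^tr_k^t)^{m_{jk}}=1$. By the Coxeter presentation we obtain an affine action $\phi_t$ of $\Gamma_P$ on $V$. For each $\gamma$, the vector $\phi_t(\gamma)(0)$ is linear in $t$.

Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma_P$, and consider the linear map
$$\mathbb R^S\to V^d,\qquad t\mapsto\big(\phi_t(\gamma_l)(0)\big)_{l=1}^d.$$
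If $t$ is in its kernel, the whole group fixes $0$. Then $r_j^t(0)=2t_je_j$ vanishes for all $j$, so $t=0$. Therefore $f(P)\le(n+1)d$.

**The left inequality.** Fix an interior point $o$ of $P$. For $i\in S$ put
$$S_i=\{j\ne i:\ a_{ij}\le1,\ \xi_j(o)\le\xi_i(o)\},\qquad p=\frac{o+\xi_i(o)e_i}{\sqrt{1+\xi_i(o)^2}}.$$
For $j\in S_i$ we have $0\le\xi_j(p)<2$. The unit vectors
$$\frac{e_j-\xi_j(p)p}{\sqrt{1+\xi_j(p)^2}}\in p^\perp\cong\mathbb R^n\qquad(j\in S_i)$$
therefore have pairwise inner products at most $4/5$. The open balls of radius $1/\sqrt{10}$ around them are disjoint, so $|S_i|\le(1+\sqrt{10})^n<5^n$.

Regard $P$ as a Euclidean polytope in the Klein model. Each complete flag of faces consists of the successive intersections of an ordered list of $n$ facets. These facets share a vertex, possibly ideal, so $a_{jk}\le1$ among them. If $i$ maximizes $\xi_i(o)$ on the list, all the other members lie in $S_i$. Hence there are at most $n\,5^{n(n-1)}f(P)$ flags.

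The barycentric subdivision has one simplex per flag, and every hyperbolic $n$-simplex has volume at most $\pi$. Since $n\pi\le5^n$, we get $\operatorname{Vol}P\le5^{n^2}f(P)$. ∎
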